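\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cont}{\mathfrak c}

\begin{document}

\title{The Separable Quotient Problem for Free Topological Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Leiderman and Tkachenko asked for which Tychonoff spaces $X$ the free topological group $F(X)$ and the free abelian topological group $A(X)$ have a separable quotient group that is not finitely generated. They showed that such quotients exist for several classes of spaces. Here the problem for $F(X)$ is solved completely, in ZFC: such a quotient exists for every infinite $X$, and it can be chosen to have a countable network. The difficult case is that of connected spaces, and there more is true: a single uncountable, arcwise connected, $\sigma$-compact group with a countable network is a quotient of $F(X)$ for every connected Tychonoff space $X$ with more than one point. The problem for $A(X)$ is not settled in general. It is answered positively for (a) all infinite metrizable spaces; (b) all infinite spaces of cellularity less than the continuum; (c) all products of two infinite spaces; (d) all normal spaces of dimension at least two.
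\end{abstract}

\maketitle

\section{Introduction}

\noindent
A large topological group is easier to study when it has a small quotient which is not degenerate. The model for questions about such quotients is the problem of Banach and Mazur on separable quotients of Banach spaces, which a recent preprint \cite{OpenAI} shows to be independent of ZFC, relative to a measurable cardinal. For topological groups there are counterexamples in ZFC. There is even a non-trivial connected precompact abelian group whose only separable quotient is the one-element group; see \cite{XY} and the references there. For a survey of separability in topological groups see \cite{LM}.

This paper concerns the groups from which one expects the most quotients, namely the free topological group $F(X)$ and the free abelian topological group $A(X)$ of a non-empty Tychonoff space $X$. Both always have the discrete group $\Z$ as a quotient. Following Arkady Leiderman and Mikhail Tkachenko \cite{LT1}, we therefore call a quotient of one of these groups \emph{non-trivial} if it is not finitely generated. The problem they studied has two parts.

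\begin{problem}\label{PF}\textbf{Separable Quotient Problem for Free Topological Groups.}
For which Tychonoff spaces $X$ does $F(X)$ have a non-trivial separable quotient group?
\end{problem}

\begin{problem}\label{PA}\textbf{Separable Quotient Problem for Free Abelian Topological Groups.}
For which Tychonoff spaces $X$ does $A(X)$ have a non-trivial separable quotient group?
\end{problem}

Clearly $X$ must be infinite. The closest earlier work is the following theorem; some further classes of spaces are treated in the same paper.

\begin{thm}\cite{LT1}\label{known}
Let $X$ be an infinite Tychonoff space which is pseudocompact, or locally compact, or $\sigma$-compact, or connected and locally connected. Then $F(X)$ and $A(X)$ have non-trivial separable quotient groups.
\end{thm}

Metrizable quotients were investigated in \cite{LT2}. They need not exist even when $X$ is very simple.

\begin{example}
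Let $X$ be a convergent sequence with its limit. Every quotient of $F(X)$ is a countable $k_\omega$-group. If it is metrizable, then it is locally compact, and so discrete. The image of $X$ in it is then finite, so the quotient is finitely generated.
\end{example}

Spaces with infinitely many clopen subsets cause no difficulty (Proposition~\ref{clopen}), so the substance of both problems lies in the connected case. A connected Tychonoff space with more than one point maps onto an interval, and this gives continuous homomorphisms of $F(X)$ onto many separable groups. The trouble is that these homomorphisms need not be open. For homomorphisms onto $\R$, openness is known when $X$ is also locally connected \cite{ATTW}, but connectedness alone is not enough.

\begin{example}\label{Jones}
F.~B.~Jones \cite{Jones} constructed a discontinuous additive function $\chi\colon\R\to\R$ whose graph $X$ is connected. The first projection extends to a continuous homomorphism $p$ of $F(X)$ onto $\R$. The homomorphism $\chi\circ p$ is continuous, since it extends the second projection. Hence $p$ is not open.
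\end{example}

We construct a group in which this cannot happen. It is generated by a path, and its commutators can reparametrize that path by any $1$-Lipschitz map. This leads to a complete solution of Problem~\ref{PF}: \emph{$F(X)$ has a non-trivial separable quotient if and only if $X$ is infinite} (Theorem~\ref{main}). For connected spaces the quotient can be taken to be the same topological group every time (Theorem~\ref{universal}).

That group is perfect, so it gives no information about $A(X)$. In Section~\ref{Sec:ab} we prove a separate criterion for $A(X)$. It gives a partial answer to Problem~\ref{PA}, which remains open in general.

\smallskip
\noindent{\bf Terminology and Basic Facts.}\quad
The spaces $X$ are Tychonoff, topological groups are Hausdorff, and free topological groups are taken in the sense of Markov \cite[Chapter~7]{AT}. We write $I=[0,1]$ and $\cont=2^\omega$, and we put
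\[
J_n=[2^{-n-1},2^{-n}]\qquad(n=0,1,2,\dots).
\]
These intervals cover $(0,1]$, and those whose indices have the same parity are pairwise disjoint. A \emph{$P$-space} is a space in which every zero-set is open; equivalently, every $G_\delta$-set is open. Commutators are defined by $[a,b]=aba^{-1}b^{-1}$.

Let $f$ be a continuous map of $X$ to a topological group $G$, and suppose that $f(X)$ generates $G$ algebraically. Then $f$ extends to a continuous homomorphism of $F(X)$ onto $G$. We denote by $\sigma_f$ the quotient topology that this homomorphism induces on the abstract group $G$. We use the following standard facts.
\begin{itemize}
\item[(i)] $(G,\sigma_f)$ is a quotient group of $F(X)$, and also of $A(X)$ if $G$ is abelian.
\item[(ii)] $\sigma_f$ is the finest group topology on $G$ in which $f$ is continuous. In particular, it contains the original topology of $G$.
\item[(iii)] A countable union of continuous images of compact metrizable spaces has a countable network, and so is separable.
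\item[(iv)] If $X$ is compact, a subset of $F(X)$ is closed if and only if its intersection with each set $F_n(X)$ of words of length at most $n$ is closed. This is a theorem of Graev \cite{Graev}; see also \cite[Section~7.4]{AT}.
\end{itemize}

\section{Clopen Sets and Maps onto the Interval}

\noindent
In this section we dispose of the easy case and then isolate the only property of connected spaces that will be needed. We claim no novelty for the first proposition.

\begin{prop}\label{clopen}
If $X$ has infinitely many clopen subsets, then $F(X)$ and $A(X)$ have a countable quotient group which is not finitely generated.
\end{prop}

\begin{proof}
An infinite Boolean algebra contains an infinite disjoint family of non-zero elements. So $X$ has pairwise disjoint non-empty clopen subsets $U_0,U_1,\dots$. Let $a_n$ be the $n$th unit vector of the product $\Z^\omega$, and let $G$ be the subgroup generated by these vectors. Put $f=a_n$ on $U_n$ and $f=0$ elsewhere. Each coordinate of $f$ is the characteristic function of a clopen set, so $f$ is continuous. The group $(G,\sigma_f)$ is the required quotient.
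\end{proof}

If $X$ has only finitely many clopen subsets, then the minimal non-empty ones are connected. So $X$ has finitely many components, all clopen, and if $X$ is infinite then so is one of them.

Call a continuous map $g\colon X\to I$ \emph{admissible} if $g(X)=I$ and $g^{-1}(0)$ is not open. The second condition says that some point $x_0$ with $g(x_0)=0$ lies in the closure of $g^{-1}((0,1])$.

\begin{lemma}\label{admissible}
The space $X$ has an admissible map in each of the following cases:
\begin{enumerate}
\item[{\rm(a)}] $X$ has a clopen connected subset with more than one point;
\item[{\rm(b)}] $X$ is not a $P$-space and has a continuous map onto $I$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $X_0$ be such a subset. Take a continuous $g\colon X_0\to I$ which attains the values $0$ and $1$, and extend it by $0$. As $X_0$ is connected, $g(X_0)=I$ and the non-empty proper closed subset $X_0\cap g^{-1}(0)$ of $X_0$ is not open.

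(b) Let $h\colon X\to I$ be a continuous surjection. If some fiber $h^{-1}(t)$ is not open, take $g=|h-t|/\max\{t,1-t\}$. Otherwise the fibers of $h$ partition $X$ into clopen sets. Choose a continuous $k\colon X\to I$ whose zero-set is not open. The intersection of this zero-set with some fiber $h^{-1}(t)$ is not open. Put $g=k$ on that fiber and $g=b\circ h$ elsewhere, where $b$ is any bijection of $I\setminus\{t\}$ onto $I$.
\end{proof}

Let $\Phi$ be the set of all $1$-Lipschitz maps of $I$ to itself. The next lemma shows that $\Phi$ and one point of $X$ suffice to test continuity on the whole interval.

\begin{lemma}\label{test}
Let $g\colon X\to I$ be continuous, and let $x_0$ be a point in the closure of $g^{-1}((0,1])$ with $g(x_0)=0$. Let $\beta$ be a map of $I$ to a topological space. If $\beta\circ\varphi\circ g$ is continuous at $x_0$ for every $\varphi\in\Phi$, then $\beta$ is continuous on $I$.
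\end{lemma}

\begin{proof}
Suppose that $\beta$ is discontinuous at $t\in I$. Then there are an open neighborhood $U$ of $\beta(t)$ and points $t_n\in I$ such that
\[
|t_n-t|\le 2^{-n-3}\quad\text{and}\quad\beta(t_n)\notin U\qquad(n\ge0).
\]
For $i\in\{0,1\}$ put $\varphi_i(0)=t$, and put $\varphi_i=t_n$ on $J_n$ for all $n\equiv i\pmod 2$.

These partial maps are $1$-Lipschitz. Indeed, if $n'\ge n+2$, then the distance between $J_n$ and $J_{n'}$ is at least $2^{-n-2}$, while
\[
|t_n-t_{n'}|\le2^{-n-3}+2^{-n-5}<2^{-n-2}.
\]
Also the distance from $0$ to $J_n$ is $2^{-n-1}>|t_n-t|$. Extend $\varphi_0$ and $\varphi_1$ affinely over the gaps between the intervals, and let $\varphi_1=t_1$ on $[1/2,1]$. Then $\varphi_0,\varphi_1\in\Phi$.

Both maps $\beta\circ\varphi_i\circ g$ take the value $\beta(t)$ at $x_0$. So they both send some neighborhood $O$ of $x_0$ into $U$. Choose $x\in O$ with $g(x)>0$. Then $g(x)\in J_n$ for some $n$. For $i\equiv n\pmod 2$ we get $\beta(t_n)=\beta(\varphi_i(g(x)))\in U$, a contradiction.
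\end{proof}

\begin{lemma}\label{mu}
There is a continuous map $\mu\colon I\times I\to I$ such that every $\varphi\in\Phi$ equals $\mu(s,\cdot)$ for some $s\in I$.
\end{lemma}

\begin{proof}
By the Arzel\`a--Ascoli Theorem, $\Phi$ is compact in the uniform metric. Hence there is a continuous surjection $s\mapsto\varphi_s$ of the Cantor set $C\subset I$ onto $\Phi$. The map $(s,t)\mapsto\varphi_s(t)$ is continuous on $C\times I$, and the Tietze Theorem extends it to $I\times I$.
\end{proof}

\section{A Common Separable Quotient}\label{Sec:K}

\noindent
In this section we solve Problem~\ref{PF}. Two classical algebraic devices are used. The first expresses an arbitrary operation through associative multiplication and one constant, as in the Cohn--Rebane representation of algebras in semigroups \cite{Cohn}. The second expresses multiplication in a ring through commutators of elementary matrices \cite{Milnor}.

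Fix $\mu$ as in Lemma~\ref{mu}. Let $W$ be the topological sum of the cubes $I^n$, $n\ge0$. We write its points as finite words in the alphabet $I$. Let $V$ be the real vector space with basis $\{\langle w\rangle:w\in W\}$. Define linear operators $\rho(t)$, for $t\in I$, and $m$ and $\lambda$ on $V$ by
\[
\rho(t)\langle w\rangle=\langle tw\rangle,\qquad
m\langle stw\rangle=\langle\mu(s,t)w\rangle,\qquad
\lambda\langle tw\rangle=t\cdot\langle w\rangle .
\]
Here $s$ and $t$ are letters, $m$ annihilates the words of length less than $2$, and $\lambda$ annihilates the empty word. Then
\begin{equation}\label{rel}
m\rho(s)\rho(t)=\rho(\mu(s,t))\quad\text{and}\quad\lambda\rho(t)=t\cdot1\qquad(s,t\in I).
\end{equation}
Let $R$ be the ring of operators generated by $1$, $m$, $\lambda$ and all the $\rho(t)$. Put $\delta(t)=\rho(t)-\rho(0)$. By \eqref{rel}, we have $\lambda\delta(t)=t\cdot1$, and
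\begin{equation}\label{reparam}
m\rho(s)\delta(u)=\delta(\varphi(u))-\delta(\varphi(0))\quad\text{whenever }\varphi=\mu(s,\cdot).
\end{equation}

For distinct $i,j\in\{1,2,3\}$ and $r\in R$, let $e_{ij}(r)$ be the $3\times3$ matrix which differs from the identity matrix only by having $r$ in position $(i,j)$. Let $E$ be the group generated by all these matrices. For pairwise distinct $i,j,k$ we have
\begin{equation}\label{steinberg}
e_{ij}(r)e_{ij}(r')=e_{ij}(r+r'),\qquad[e_{ij}(r),e_{jk}(r')]=e_{ik}(rr').
\end{equation}

Next we define a path in $E$. List all triples $(i,j,c)$ with $i\ne j$ and
\[
c\in\{1,\ \lambda,\ m\lambda,\ \lambda^2,\ \rho(0)\lambda\}
\]
as $(i_l,j_l,c_l)$, $1\le l\le30$, beginning with $(i_1,j_1,c_1)=(1,2,1)$. Let
\[
\theta_l(u)=\max\{0,\,1-|60u-(2l-1)|\}\qquad(u\in I).
\]
The function $\theta_l$ maps $I$ onto $I$ and is positive exactly on $(\frac{l-1}{30},\frac l{30})$. Define $\gamma\colon I\to E$ by
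\begin{equation}\label{gamma}
\gamma(u)=\prod_{l=1}^{30}e_{i_lj_l}\bigl(c_l\,\delta(\theta_l(u))\bigr).
\end{equation}
Since $\delta(0)=0$, at most one factor differs from the identity. In particular $\gamma(0)=1$, and
\begin{equation}\label{start}
\gamma(u)=e_{12}\bigl(\delta(\theta_1(u))\bigr)\qquad\text{for }0\le u\le\tfrac1{30}.
\end{equation}

\begin{lemma}\label{generates}
The set $\gamma(I)$ generates $E$.
\end{lemma}

\begin{proof}
Let $S$ consist of those $r\in R$ such that $e_{ij}(r)$ lies in the subgroup generated by $\gamma(I)$ for all $i\ne j$. By \eqref{steinberg}, $S$ is closed under subtraction and multiplication. By \eqref{gamma}, it contains $c_l\delta(t)$ for all $l$ and all $t\in I$. Taking $c_l=1$ shows that $\delta(t)\in S$. Since $\lambda\delta(1)=1$, the other four values of $c_l$ show that $S$ contains $1$, $m$, $\lambda$ and $\rho(0)$. Hence $S=R$.
\end{proof}

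So $\gamma$ extends to a surjective homomorphism $\pi\colon F(I)\to E$ of abstract groups.

\begin{lemma}\label{closed}
The kernel $N$ of $\pi$ is closed in $F(I)$.
\end{lemma}

\begin{proof}
Let $P$ be a space. If $h\colon P\times W\to\R$ is a function, we extend it to $P\times V$ by linearity in the second variable. Call a map $a\colon P\to R$ \emph{regular} if, for every continuous $h\colon P\times W\to\R$, the function
\[
h_a(p,w)=h\bigl(p,a(p)\langle w\rangle\bigr)
\]
is continuous on $P\times W$.

Sums and differences of regular maps are regular. So are products, because $h_{ab}=(h_a)_b$. The constant maps $1$, $m$ and $\lambda$ are regular: the corresponding functions $h_a$ are $h$ itself, $(p,stw)\mapsto h(p,\mu(s,t)w)$ and $(p,tw)\mapsto t\,h(p,w)$, the last two being extended by zero to the clopen set of shorter words. If $\theta\colon P\to I$ is continuous, then $a=\rho\circ\theta$ is regular, since $h_a(p,w)=h(p,\theta(p)w)$.

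If $a$ is regular, then $\{p\in P:a(p)=0\}$ is closed. Indeed, every non-zero element of $V$ is detected by a continuous function on $W$, because $W$ is Tychonoff. So this set is the intersection of the closed sets $\{p:h_a(p,w)=0\}$, where $w\in W$ and $h$ runs over the continuous functions which do not depend on $p$.

Now let $P=I^n$ and fix signs $\varepsilon_1,\dots,\varepsilon_n\in\{1,-1\}$. By \eqref{gamma} and the identity $e_{ij}(r)^{-1}=e_{ij}(-r)$, every entry of the matrix
\[
\gamma(u_1)^{\varepsilon_1}\cdots\gamma(u_n)^{\varepsilon_n}-1
\]
is a regular function of $(u_1,\dots,u_n)$. Hence the set of $(u_1,\dots,u_n)$ for which the word $u_1^{\varepsilon_1}\cdots u_n^{\varepsilon_n}$ belongs to $N$ is compact. It follows that each set $N\cap F_n(I)$ is a finite union of compact sets. By Basic Fact~(iv), $N$ is closed.
\end{proof}

Let $K$ be the topological group $F(I)/N$, identified with $E$ by means of $\pi$. Its topology is the finest group topology on $E$ in which $\gamma$ is continuous.

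\begin{thm}\label{universal}\textbf{(Common Quotient Theorem)}\quad
The group $K$ is uncountable, arcwise connected and $\sigma$-compact, and has a countable network. It is a quotient group of $F(X)$ whenever $X$ has an admissible map. In particular, $K$ is a quotient group of $F(X)$ for every connected Tychonoff space $X$ with more than one point.
\end{thm}

\begin{proof}
The group $K$ is generated by a path through the identity. So it is arcwise connected and is a countable union of continuous images of cubes. It contains the distinct elements $e_{12}(t\cdot1)$, $t\in I$. This proves the first assertion.

Let $g\colon X\to I$ be admissible and put $f=\gamma\circ g$. Then $f\colon X\to K$ is continuous, and $f(X)=\gamma(I)$ generates $K$. The topology $\sigma=\sigma_f$ contains that of $K$. We shall prove that $\gamma$ is $\sigma$-continuous. The two topologies then coincide, so that $K$ is a quotient of $F(X)$.

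\smallskip
\noindent\textbf{Claim 1.} \textit{The map $\beta(t)=e_{32}(\delta(t))$ of $I$ to $(E,\sigma)$ is continuous.}
\smallskip

Choose $x_0$ in the closure of $g^{-1}((0,1])$ with $g(x_0)=0$. Put $O=g^{-1}([0,\frac1{30}))$ and $g_1=\theta_1\circ g$. The set $O$ is an open neighborhood of $x_0$, and on $O$ the functions $g$ and $g_1$ have the same zeros. Hence $g_1(x_0)=0$ and $x_0$ lies in the closure of $g_1^{-1}((0,1])$.

Let $\varphi\in\Phi$, and choose $s\in I$ with $\varphi=\mu(s,\cdot)$. For $x\in O$, formulas \eqref{start}, \eqref{steinberg} and \eqref{reparam} give
\[
\bigl[e_{31}(m\rho(s)),f(x)\bigr]
=e_{32}\bigl(m\rho(s)\delta(g_1(x))\bigr)
=\beta\bigl(\varphi(g_1(x))\bigr)\,\beta\bigl(\varphi(0)\bigr)^{-1}.
\]
The left-hand side is a $\sigma$-continuous function of $x$, because $f$ is $\sigma$-continuous and $\sigma$ is a group topology. So $\beta\circ\varphi\circ g_1$ is $\sigma$-continuous at $x_0$. As $\varphi$ was arbitrary, Claim~1 follows from Lemma~\ref{test}.

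\smallskip
\noindent\textbf{Claim 2.} \textit{For all $i\ne j$ and all $c\in R$, the map $t\mapsto e_{ij}(c\,\delta(t))$ is $\sigma$-continuous.}
\smallskip

Call a pair $(i,j)$ good if $t\mapsto e_{ij}(\delta(t))$ is $\sigma$-continuous, and let $k$ denote the third index. By \eqref{steinberg},
\[
e_{ik}(\delta(t))=[e_{ij}(\delta(t)),e_{jk}(1)]
\quad\text{and}\quad
e_{kj}(c\,\delta(t))=[e_{ki}(c),e_{ij}(\delta(t))].
\]
So if $(i,j)$ is good, then $(i,k)$ and $(k,j)$ are good. The pair $(3,2)$ is good by Claim~1. We obtain in turn $(3,1)$ and $(1,2)$, then $(2,1)$ and $(1,3)$, and finally $(2,3)$. Thus every pair is good, and the second formula proves Claim~2.

\smallskip
By Claim~2, each factor in \eqref{gamma} is a $\sigma$-continuous function of $u$. Hence $\gamma$ is $\sigma$-continuous, as required. The last assertion of the theorem follows from Lemma~\ref{admissible}(a).
\end{proof}

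We can now give the complete answer to Problem~\ref{PF}.

\begin{thm}\label{main}\textbf{(Separable Quotient Theorem for Free Topological Groups)}\quad
For a Tychonoff space $X$ the following are equivalent:
\begin{enumerate}
\item[{\rm(a)}] $X$ is infinite;
\item[{\rm(b)}] $F(X)$ has a non-trivial separable quotient group;
\item[{\rm(c)}] $F(X)$ has a non-trivial quotient group which is $\sigma$-compact and has a countable network.
\end{enumerate}
\end{thm}

\begin{proof}
The implications (c)$\,\Rightarrow\,$(b)$\,\Rightarrow\,$(a) are clear. Let $X$ be infinite.

Case 1. $X$ has infinitely many clopen subsets. Then (c) follows from Proposition~\ref{clopen}.

Case 2. $X$ has finitely many clopen subsets. Then $X$ has an infinite clopen component. By Lemma~\ref{admissible}(a) and Theorem~\ref{universal}, $K$ is a quotient of $F(X)$. Being uncountable, $K$ is not finitely generated.
\end{proof}

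The group $K$ also serves for many disconnected spaces, such as the Cantor set, the irrationals and $\beta\omega$.

\begin{corollary}
Suppose that $X$ has a continuous map onto $I$. Then $K$ is a quotient group of $F(X)$ if and only if $X$ is not a $P$-space.
\end{corollary}

\begin{proof}
Sufficiency follows from Lemma~\ref{admissible}(b) and Theorem~\ref{universal}. Conversely, let $X$ be a $P$-space and let $f\colon X\to K$ be a continuous map whose image generates $K$. The points of $K$ are $G_\delta$-sets, since $K$ has a countable network. So the fibers of $f$ are open, and $\sigma_f$ is discrete by Basic Fact~(ii). Hence $\sigma_f$ is not the topology of $K$.
\end{proof}

\begin{rem}
In the proof of Theorem~\ref{universal} we have $f(x_0)=1$. So $K$ is also a quotient of the free topological group of $X$ in the sense of Graev, with base point $x_0$.
\end{rem}

\section{Free Abelian Topological Groups}\label{Sec:ab}

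\noindent
In an abelian group there are no commutators to move information away from the point $x_0$. We use many boundary points instead of one, together with a Whitney decomposition of the square.

\begin{thm}\label{boundary}\textbf{(Boundary Criterion)}\quad
Let $O$ be a cozero subset of $X$. Suppose that some continuous map $g\colon X\to I$ takes $\overline O\setminus O$ onto $I$. Then $A(X)$ has a separable quotient group which is algebraically isomorphic to $\R$.
\end{thm}

\begin{proof}
Choose a continuous $h\colon X\to I$ with $O=h^{-1}((0,1])$. Put $q=(g,h)\colon X\to I^2$ and $B=\overline O\setminus O$. The rectangles
\[
Q_{n,k}=[k2^{-n},(k+1)2^{-n}]\times J_n\qquad(n\ge0,\ 0\le k<2^n)
\]
form a locally finite cover of $I\times(0,1]$. For $\nu\in\{0,1\}^2$, let $T_\nu$ be the union of those $Q_{n,k}$ with $(n,k)\equiv\nu\pmod2$. The rectangles which make up $T_\nu$ are pairwise disjoint, and $T_\nu\cup(I\times\{0\})$ is closed in $I^2$.

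Define $\Psi_\nu$ on this closed set by putting $\Psi_\nu(a,0)=a$, and $\Psi_\nu=k2^{-n}$ on each $Q_{n,k}\subset T_\nu$. This function is locally constant on $T_\nu$ and satisfies $|\Psi_\nu(a,b)-a|\le2b$, so it is continuous. Extend it to a continuous map $\Psi_\nu\colon I^2\to I$.

The four sets $q^{-1}(T_\nu)$ cover $O$. Hence the four sets
\[
B_\nu=B\cap\overline{q^{-1}(T_\nu)}
\]
cover $B$, and the sets $g(B_\nu)$ cover $I$. Let $(\psi_\nu)_{\nu\in\{0,1\}^2}$ be a continuous surjection of $I$ onto $I^4$. Then $\psi_\nu(g(B_\nu))=I$ for some $\nu$. For otherwise we could choose $a_\nu\in I\setminus\psi_\nu(g(B_\nu))$ for every $\nu$, and a point of $I$ mapped to $(a_\nu)_\nu$ would belong to none of the sets $g(B_\nu)$.

Fix such a $\nu$ and put $f=\psi_\nu\circ\Psi_\nu\circ q\colon X\to\R$. Since $h$ vanishes on $B$, we have $f=\psi_\nu\circ g$ on $B$. So $f(B_\nu)=I$, and $f(X)$ generates $\R$. The set $D=f(q^{-1}(T_\nu))$ is countable. As $f$ is $\sigma_f$-continuous, the $\sigma_f$-closure of $D$ contains $f(B_\nu)=I$. Therefore the countable subgroup generated by $D$ is dense in $(\R,\sigma_f)$.
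\end{proof}

Recall that a \emph{$\pi$-base} is a family of non-empty open sets such that every non-empty open set contains one of them.

\begin{thm}\label{classes}\textbf{(Separable Quotient Theorem for Free Abelian Topological Groups)}\quad
Let $X$ be an infinite Tychonoff space. Then $A(X)$ has a non-trivial separable quotient group in each of the following cases:
\begin{enumerate}
\item[{\rm(a)}] $X$ has a discrete family of $\cont$ non-empty open sets;
\item[{\rm(b)}] $X$ has a connected subspace $Y$ with more than one point which does not have $\cont$ pairwise disjoint non-empty relatively open sets;
\item[{\rm(c)}] $X$ does not have $\cont$ pairwise disjoint non-empty open sets;
\item[{\rm(d)}] $X$ has a $\sigma$-discrete $\pi$-base, in particular if $X$ is metrizable;
\item[{\rm(e)}] $X$ is a product of two infinite spaces;
\item[{\rm(f)}] $X$ is normal and $\dim X\ge2$.
\end{enumerate}
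\end{thm}

\begin{proof}
By Proposition~\ref{clopen} we may assume that $X$ has finitely many components, all clopen. In each case we verify the hypothesis of Theorem~\ref{boundary}, or reduce to an earlier case.

(a) Some component $X_0$ meets $\cont$ members of the family. So there is a discrete family $\{O_t:t\in I\}$ of non-empty open subsets of $X_0$. Choose continuous maps $k_t\colon X\to I$ which vanish off $O_t$ and attain the value $1$. The set $\{k_t>1/2\}$ is a non-empty proper open subset of the connected set $X_0$. So it has a boundary point $x_t$, and $k_t(x_t)=1/2$. Put
\[
O=\Bigl\{\sum_{t\in I}k_t>1/2\Bigr\},\qquad g=\sum_{t\in I}t\cdot\min\{2k_t,1\}.
\]
Both sums are continuous, since the family is discrete. We have $x_t\in\overline O\setminus O$ and $g(x_t)=t$ for each $t\in I$.

(b) Choose a continuous $g_0\colon X\to I$ with $g_0(Y)=I$. The interval contains $\cont$ pairwise disjoint Cantor sets. For one of them, say $C$, the set $Y\cap g_0^{-1}(C)$ has empty interior in $Y$. Put $O=g_0^{-1}(I\setminus C)$. Then $Y\cap g_0^{-1}(C)\subset\overline O\setminus O$. Take $g=\psi\circ g_0$, where $\psi\colon I\to I$ is continuous and $\psi(C)=I$.

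(c) Apply (b) to an infinite component of $X$.

(d) If (c) does not apply, the $\pi$-base has $\cont$ pairwise disjoint members. As $\cont$ has uncountable cofinality, $\cont$ of them belong to a single discrete family, and (a) applies.

(e) Let $X=Y\times Z$. Both factors have finitely many clopen subsets, so by Lemma~\ref{admissible}(a) they have admissible maps $g_Y$ and $g_Z$. Put $O=g_Y^{-1}((0,1])\times Z$ and $g(y,z)=g_Z(z)$. The set $\overline O\setminus O$ contains $\{y_0\}\times Z$ for some $y_0\in Y$, so $g$ maps it onto $I$.

(f) By the theorem on partitions \cite[Section~3.2]{Engelking}, there are two pairs $(A_1,B_1)$ and $(A_2,B_2)$ of disjoint closed sets such that every partition between $A_1$ and $B_1$ meets every partition between $A_2$ and $B_2$. Choose continuous $h_i\colon X\to I$ equal to $0$ on $A_i$ and to $1$ on $B_i$, and put $O=\{h_1>1/2\}$. Then $\overline O\setminus O$ is a partition between $A_1$ and $B_1$. For each $t\in(0,1)$, the set $h_2^{-1}(t)$ is a partition between $A_2$ and $B_2$. Hence $h_2(\overline O\setminus O)\supset(0,1)$. Take $g=\psi\circ h_2$, where $\psi\colon I\to I$ is continuous and maps $(0,1)$ onto $I$.
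\end{proof}

\begin{corollary}
For every infinite Tychonoff space $X$, the group $A(X\times X)$ has a non-trivial separable quotient group.
\end{corollary}

Some special cases of Theorem~\ref{classes} are already covered by \cite{LT1}. What is left of Problem~\ref{PA} is the following question.

\begin{problem}\label{open}
Is there a connected Tychonoff space $X$ with more than one point such that $A(X)$ has no non-trivial separable quotient group?
\end{problem}

By Theorem~\ref{classes}, such a space has $\cont$ pairwise disjoint non-empty open sets but no discrete family of $\cont$ of them. If it is normal, then it is one-dimensional.

\section{Conclusion}

\noindent
Problem~\ref{PF} is solved by Theorem~\ref{main}. Problem~\ref{PA} is answered only in part, and is reduced to Problem~\ref{open}. The table records whether a non-trivial separable quotient exists. All spaces in it are infinite and Tychonoff.

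\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c|c|c|}
\hline
{\bf Space $X$} & {\bf $F(X)$} & {\bf $A(X)$} & {\bf Results}\\
\hline
arbitrary & Yes & ? & \ref{main}\\
\hline
connected & Yes, the group $K$ & ? & \ref{universal}\\
\hline
infinitely many clopen sets & Yes & Yes & \ref{clopen}\\
\hline
metrizable & Yes & Yes & \ref{main}, \ref{classes}\\
\hline
cellularity less than $\cont$ & Yes & Yes & \ref{main}, \ref{classes}\\
\hline
discrete family of $\cont$ open sets & Yes & Yes & \ref{main}, \ref{classes}\\
\hline
product of two infinite spaces & Yes & Yes & \ref{main}, \ref{classes}\\
\hline
normal, $\dim X\ge2$ & Yes & Yes & \ref{main}, \ref{classes}\\
\hline
\end{tabular}
\end{center}

\end{document}
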